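\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\nbc}{\mathrm{nbc}}

\title[Generalized cohomology of abelian arrangements]{Generalized cohomology rings of non-compact abelian arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

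\begin{document}

\begin{abstract}
We present by generators and relations the cohomology ring of the complement of a non-compact abelian arrangement, in every multiplicative cohomology theory. For integral cohomology this is a theorem of Bazzocchi, Pagaria and Pismataro. In general the relations are deformed by the Hopf map, and we find the groups and theories for which the deformation can always be removed. The presentation comes from a theorem in which the torus is replaced by an arbitrary space and the codimensions are arbitrary. As an application, we obtain the cohomology ring of the configuration spaces of $N\times\RR$.
\end{abstract}

\maketitle

\section{Introduction}

Orlik and Solomon \cite{OS80}, building on work of Arnold and of Brieskorn \cite{Bri73}, gave generators and relations for the cohomology ring of the complement of a complex hyperplane arrangement. Varchenko and Gel'fand \cite{VG87} found the counterpart for real arrangements. Toric arrangements were treated in \cite{DCP05} in the unimodular case, and in \cite{CD17,CDDMP20} in general.

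Arrangements in a power of the group $G=\RR^b\times(S^1)^a$ give a common setting for these results. For $b\geq 1$, the additive structure of the cohomology is due to Liu, Tran and Yoshinaga \cite{LTY21}. Bazzocchi, Pagaria and Pismataro \cite[Theorem 5.9]{BPP} presented the integral cohomology ring, by pushing the Varchenko--Gel'fand relations forward along $\RR\hookrightarrow G$. For complex $G$, Bibby and Ramsey \cite{BR26} have since related this ring to an Orlik--Solomon algebra of the poset of layers, and have given a rational model in the compact case. For higher codimension, see \cite{GM88,dLS01} on subspaces, \cite{MP22} on subtori, and \cite{CLW20} for a cochain model for arrangements of submanifolds.

Less is known about other cohomology theories, and the results we are aware of concern linear arrangements. They include the stable homotopy type of the complement \cite{ZZ93}, its $K$-theory and equivariant $KO$-theory \cite{ACC03,Pro06}, and its Milnor--Witt motivic cohomology \cite{Pen23}.

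Our main result (Theorem \ref{thm:main}) is an Orlik--Solomon type presentation of $E^*(M)$, where $M$ is the complement of a non-compact abelian arrangement and $E$ is \emph{any} multiplicative cohomology theory. Examples are real and complex $K$-theory, cobordism and stable cohomotopy. For $E=H\ZZ$ we recover the theorem of \cite{BPP}. The general case is not an extension of scalars from that one, because the relations involve the Hopf map $\eta$. We prove that $E^*(M)\cong E^*\otimes H^*(M;\ZZ)$ as filtered algebras for all arrangements if and only if $a=0$ or $\eta=0$ in $E^*$ (Theorem \ref{thm:hopf}).

The group structure, the smoothness and the restriction on the codimension can also be dropped. Theorem \ref{thm:general} describes the cohomology ring of the complement of subsets $Z_i\times h_i\subseteq X\times V$. Here the $Z_i$ are closed in an arbitrary topological space $X$, and the $h_i$ are affine subspaces of a real vector space $V$. There is a single hypothesis, which takes the place of the non-compactness of $G$. This covers abelian arrangements of any codimension (Theorem \ref{thm:codim}). It also covers the configuration spaces of $N\times\RR$ (Theorem \ref{thm:conf}), for which Cohen and Taylor \cite{CT78} computed an associated graded ring over a field. Compact groups do not satisfy the hypothesis, and we prove nothing about them. Our freeness statement fails for them, since torsion occurs in integral cohomology \cite{BR26}.

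The idea of deriving all relations from the real arrangement is taken from \cite{BPP}. Classes supported on half-spaces are also used in \cite{DBPW22}. We implement the idea through cohomology with supports. This avoids the covering spaces and fractional coefficients of \cite{CDDMP20,BPP}, which rely on the absence of torsion.

Section \ref{sec:def} fixes the notation. Section \ref{sec:real} contains a version of Brieskorn's lemma for real subspace arrangements, from which we deduce the general theorem in Section \ref{sec:general}. In Section \ref{sec:abelian} we specialize to abelian arrangements. Section \ref{sec:hopf} compares the result with \cite{BPP}, and Section \ref{sec:conf} deals with configuration spaces.

\section{Definitions and notations}\label{sec:def}

Let $E$ be a homotopy commutative ring spectrum with coefficient ring $E^*$. Let $\eta\in E^{-1}$ be the image of the Hopf map, so that $2\eta=0$. The cohomology of a pair of spaces is that of a CW approximation.

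For a locally closed subset $Q$ of a space $Y$, set $E^*_Q(Y)=E^*(U,U\setminus Q)$, where $U$ is an open set in which $Q$ is closed. By excision this does not depend on $U$, and it equals $E^*(Q)$ when $Q$ is open. There is a restriction $\res\colon E^*_Q(Y)\to E^*_{Q'}(Y)$ for $Q'$ open in $Q$. There is an extension of supports $\ext\colon E^*_{Q'}(Y)\to E^*_Q(Y)$ for $Q'$ closed in $Q$. The exact sequence of a triple and the relative cup product give the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For $Q'$ closed in $Q$ there is an exact sequence
\[\cdots\to E^*_{Q'}(Y)\xrightarrow{\ext}E^*_Q(Y)\xrightarrow{\res}E^*_{Q\setminus Q'}(Y)\to E^{*+1}_{Q'}(Y)\to\cdots.\]
If $Q''$ is open (resp.\ closed) in $Q$, restriction (resp.\ extension) is a morphism between the sequences of $(Q,Q')$ and of $(Q'',Q''\cap Q')$. In particular $\res$ and $\ext$ commute.
\item\label{S2} A partition of $Q$ into finitely many closed subsets splits $E^*_Q(Y)$ as a direct sum.
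\item\label{S3} The product $E^*_Q(Y)\otimes E^*_{Q'}(Y)\to E^*_{Q\cap Q'}(Y)$ commutes with $\res$ and $\ext$ in each variable.
\end{enumerate}

Let $X$ be a topological space, $V$ a finite-dimensional real vector space, and $I=\{1,2,\dots\}$ a finite index set. An \emph{arrangement} in $X\times V$ is a family $H_i=Z_i\times h_i$, $i\in I$, with $Z_i\subseteq X$ closed and $h_i\subseteq V$ a non-empty affine subspace. For $S\subseteq I$ let $Z_S$, $h_S$, $H_S$ be the corresponding intersections, and set
\[M=(X\times V)\setminus\bigcup_{i\in I}H_i,\qquad M_S=V\setminus\bigcup_{i\in S}h_i .\]
For $Q\subseteq X\times V$ locally closed we abbreviate $E(Q)=E^*_Q(X\times V)$. Thus $E(M)=E^*(M)$.

\begin{definition}
The arrangement is \emph{admissible} if $Z_S\cap Z_i$ is open in $Z_S$ whenever $\emptyset\neq h_S\subseteq h_i$.
\end{definition}

\begin{example}\label{ex:abelian}
Let $G=\RR^b\times(S^1)^a$ with $b\geq1$, written additively. Then $G=K\times\RR$, where $K=(S^1)^a\times\RR^{b-1}$ has dimension $d=a+b-1$. For a lattice $\Lambda$ we have
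\[\Hom(\Lambda,G)=X\times V,\qquad X=\Hom(\Lambda,K),\quad V=\Hom(\Lambda,\RR).\]
Given non-zero subgroups $\Lambda_i\subseteq\Lambda$ and $g_i\in\Hom(\Lambda_i,G)$, the cosets $H_i=\{g: g|_{\Lambda_i}=g_i\}$ have the form $Z_i\times h_i$. Suppose that $\emptyset\neq h_S\subseteq h_i$. Then each $\lambda\in\Lambda_i$ has a non-zero multiple in $\sum_{s\in S}\Lambda_s$, so it takes finitely many values on $Z_S$. Hence this \emph{arrangement of cosets} is admissible.

When $\Lambda_i=\ZZ\chi_i$ for all $i$, we write $H_i=\chi_i^{-1}(g_i)$ with $g_i\in G$ and speak of an \emph{abelian arrangement}. This is the setting of \cite{BPP}, where the $\chi_i$ are primitive. For compact $G$ one would have $V=0$, and admissibility would force every $Z_i$ to be open.
\end{example}

\section{Real arrangements}\label{sec:real}

This section involves only the subspaces $h_i$. Call $S\subseteq I$ \emph{central} if $h_S\neq\emptyset$. For $T\subseteq I$ and $p\in V$, let $T_p=\{i\in T:p\in h_i\}$, and let $\Fl(T)=\{T_p:p\in V\}$ be the set of \emph{flats} of $T$. A subset $S\subseteq T$ is a flat if and only if it is central and no $i\in T\setminus S$ satisfies $h_S\subseteq h_i$. It follows that $\Fl(T)$ is closed under intersection, and that $\Fl(S)=\{S'\in\Fl(T):S'\subseteq S\}$ for $S\in\Fl(T)$.

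Choose finitely many affine functions such that each $h_i$ is the common zero set of some of them. The \emph{star} $O_p$ of $p\in V$ is the set where every function not vanishing at $p$ has the same sign as at $p$. The stars form a finite cover of $V$ by convex open sets. A non-empty intersection of stars is the star of the barycentre of the corresponding points. Moreover $O_p$ meets $h_S$ if and only if $p\in h_S$. Hence $O_p\cap M_T=O_p\cap M_{T_p}$, and dilations centred at $p$ show that this set is homotopy equivalent to $M_{T_p}$.

For a locally closed $Q\subseteq X$, the functor $O\mapsto E(Q\times O)$ on open subsets of $V$ is the restriction of a cohomology theory. We therefore get maps
\[\rho_p\colon E(Q\times M_T)\to E(Q\times(O_p\cap M_T))\cong E(Q\times M_{T_p}).\]
They commute with the restrictions induced by inclusions $S\subseteq T$, and $\rho_p$ is the identity if $T_p=T$.

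A family of homomorphisms depending on $Q$ is \emph{natural} if it commutes with the three maps in \ref{S1}, for all closed subsets $Q'\subseteq Q$. Restrictions in the variable $V$ are natural, and hence so is $\rho_p$.

\begin{definition}
A \emph{splitting} consists of a natural idempotent $\pi_S$ of $E(Q\times M_S)$ for each central $S$, with image $P_S(Q)$, such that for all $T$ and $Q$ restriction gives an isomorphism
\begin{equation}\label{eq:splitting}
\bigoplus_{S\in\Fl(T)}P_S(Q)\xrightarrow{\ \sim\ }E(Q\times M_T).
\end{equation}
\end{definition}

The next lemma adapts Brieskorn's localization argument \cite{Bri73}. It is a natural form of the decompositions in \cite{GM88,ZZ93}.

\begin{lemma}\label{lem:brieskorn}
A splitting exists.
\end{lemma}
\begin{proof}
We construct $\pi_T$ and prove \eqref{eq:splitting} by induction on $|T|$. We require also that $\ker\pi_T$ be the sum of the summands of \eqref{eq:splitting} with $S\neq T$. Then $\pi_T$ kills the image of $E(Q\times M_S)$ for every flat $S\neq T$ of $T$.

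Suppose that $T$ is central. For each flat $S\neq T$ choose $p(S)$ with $T_{p(S)}=S$. Consider
\[\bigoplus_{S\neq T}P_S(Q)\xrightarrow{\ \Phi\ }E(Q\times M_T)\xrightarrow{\ \Psi\ }\bigoplus_{S\neq T}P_S(Q),\]
where $\Phi$ is restriction and $\Psi$ has components $\pi_S\rho_{p(S)}$. The component $P_{S'}(Q)\to P_S(Q)$ of $\Psi\Phi$ is the composite
\[P_{S'}(Q)\xrightarrow{\rho_{p(S)}}E(Q\times M_{S\cap S'})\xrightarrow{\res}E(Q\times M_S)\xrightarrow{\pi_S}P_S(Q).\]
It is the identity if $S=S'$, and it is zero unless $S\subseteq S'$. So $\Psi\Phi$ is unitriangular, and $\pi_T=1-\Phi(\Psi\Phi)^{-1}\Psi$ has the required properties.

Suppose that $T$ is not central. Then $T_p\neq T$ for all $p$, so by induction
\[E(Q\times(O_p\cap M_T))=\bigoplus_{S\in\Fl(T),\ p\in h_S}P_S(Q).\]
Let $O_q\subseteq O_p$. Restriction to $O_q$ is the identity on $P_S(Q)$ if $q\in h_S$. Otherwise it maps $P_S(Q)$ into the summands indexed by subsets of $S_q\subsetneq S$.

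Let $\check C^\bullet$ be the \v Cech complex of the cover $\{O_p\cap M_T\}$ with these coefficients. By the above, the augmented complex
\[0\to\bigoplus_{S\in\Fl(T)}P_S(Q)\to\check C^0\to\check C^1\to\cdots\]
is filtered by $|S|$. Its associated graded is the sum over $S$ of the augmented cochain complexes of the nerves of the covers $\{O_p\cap h_S\}$ of $h_S$, with coefficients in $P_S(Q)$. These covers are convex, so the nerves are contractible and the augmented complex is exact.

Thus the Mayer--Vietoris spectral sequence of the cover \cite{Seg68} is concentrated in column $0$ from the second page on. Its edge map identifies $E(Q\times M_T)$ with $H^0(\check C^\bullet)$, and \eqref{eq:splitting} follows.
\end{proof}

When all $h_i$ are hyperplanes there is an explicit splitting. Choose a positive side of each $h_i$, let $e_i$ be its indicator function, and put $e_A=\prod_{i\in A}e_i$. A subset $A\subseteq T$ is an \emph{nbc set of $T$} if $h_A$ is non-empty of codimension $|A|$ and no $i\in T$ satisfies $h_{\{j\in A:\,j>i\}}\subseteq h_i$.

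\begin{theorem}[\cite{VG87}; see also \cite{DB23,DBPW22}]\label{thm:VG}
The monomials $e_A$, for $A$ an nbc set of $T$, form a basis of $H^0(M_T;\ZZ)$.
\end{theorem}

The components of $M_T$ are convex, so $E(Q\times M_T)=E^*_Q(X)\otimes H^0(M_T;\ZZ)$. A set $A\subseteq T$ with $h_A\neq\emptyset$ is an nbc set of $T$ if and only if it is one of the flat $\{i\in T:h_A\subseteq h_i\}$. Therefore
\begin{equation}\label{eq:nbcsplit}
P_S(Q)=\bigoplus_{A\text{ nbc set of }S,\ h_A=h_S}E^*_Q(X)\otimes e_A
\end{equation}
defines a splitting.

\section{Arrangements over an arbitrary space}\label{sec:general}

In this section the arrangement is admissible, and we fix any splitting. For $x\in X$ let $I(x)=\{i:x\in Z_i\}$. For $Q\subseteq X$ let $M|_Q=M\cap(Q\times V)$. For central $S$ set
\[Z_S^\circ=\{x\in X:S\in\Fl(I(x))\}=Z_S\setminus\bigcup_{i\notin S,\ h_S\subseteq h_i}Z_i .\]
By admissibility, $Z_S^\circ$ is closed in $X$. Sorting the points $x\in Z_S$ by the set $\{i\in I(x):h_S\subseteq h_i\}$ gives
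\begin{equation}\label{eq:partition}
Z_S=\bigsqcup_{T\supseteq S,\ h_T=h_S}Z_T^\circ .
\end{equation}
If $Z\subseteq Z_S$ is closed, then $M|_Z$ is open in $Z\times M_S$ and closed in $M$. So we have a map
\[\Theta\colon E(Z\times M_S)\xrightarrow{\res}E(M|_Z)\xrightarrow{\ext}E^*(M).\]

\begin{lemma}\label{lem:additive}
The map $\Theta\colon\bigoplus_{S\text{ central}}P_S(Z_S^\circ)\to E^*(M)$ is an isomorphism.
\end{lemma}
\begin{proof}
For a locally closed $Q\subseteq X$, restriction to $M|_{Q\cap Z_S^\circ}$ followed by extension to $M|_Q$ defines
\[\Theta_Q\colon\bigoplus_SP_S(Q\cap Z_S^\circ)\to E(M|_Q).\]
We show that $\Theta_Q$ is bijective, by induction on the number of values of $I(x)$ on $Q$.

Suppose that $I(x)=T$ on $Q$. Then $M|_Q=Q\times M_T$. The set $Q\cap Z_S^\circ$ is $Q$ for $S\in\Fl(T)$ and is empty otherwise. So $\Theta_Q$ is the isomorphism \eqref{eq:splitting}.

In general let $T$ be a maximal value. Then $Q'=Q\cap Z_T$ is closed in $Q$, and it is the subset where $I(x)=T$. Since the $\pi_S$ are natural, the sources of $\Theta_{Q'}$, $\Theta_Q$ and $\Theta_{Q\setminus Q'}$ form a long exact sequence. By \ref{S1} it maps to the sequence of $(M|_Q,M|_{Q'})$. The five lemma concludes the proof.
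\end{proof}

\begin{definition}
Let $R=\bigoplus_{S\subseteq I}R_S$, where $R_S=E(Z_S\times M_S)$. Since
\[(Z_S\times M_S)\cap(Z_T\times M_T)=Z_{S\cup T}\times M_{S\cup T},\]
the cup products $R_S\otimes R_T\to R_{S\cup T}$ make $R$ an algebra over $R_\emptyset=E^*(X)$. For $S\subseteq T$, a class $\alpha\in E(Z_T\times M_S)$ gives $\ext\alpha\in R_S$ and $\res\alpha\in R_T$. Let $\JJ\subseteq R$ be the subgroup generated by all the differences $\ext\alpha-\res\alpha$.
\end{definition}

\begin{theorem}\label{thm:general}
For every admissible arrangement, $\JJ$ is an ideal and $\Theta$ induces an isomorphism of $E^*(X)$-algebras $R/\JJ\cong E^*(M)$.
\end{theorem}
\begin{proof}
The map $\Theta\colon R\to E^*(M)$ is multiplicative by \ref{S3}, and it kills $\JJ$ by \ref{S1}. By Lemma \ref{lem:additive} it suffices to show that the groups $P_S(Z_S^\circ)$ span $R/\JJ$. We use the following consequence of \ref{S1}:
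\begin{itemize}
\item[$(*)$] if $S\subseteq T$ and $Z\subseteq Z_T$ is closed, the images in $R_S$ and in $R_T$ of a class in $E(Z\times M_S)$ agree modulo $\JJ$.
\end{itemize}
By \eqref{eq:splitting} with $Q=Z_T$ and by $(*)$, the groups $R_S$ with $S$ central span $R/\JJ$. We treat these by induction on the codimension of $h_S$.

By \eqref{eq:partition} and \ref{S2}, an element of $R_S$ is a sum of classes from the groups $E(Z_T^\circ\times M_S)$ with $T\supseteq S$ and $h_T=h_S$. By $(*)$ we may restrict such a class to $E(Z_T^\circ\times M_T)$. By \eqref{eq:splitting} this group is the sum of $P_T(Z_T^\circ)$ and of the restrictions of $P_{S'}(Z_T^\circ)$, for the flats $S'\neq T$ of $T$. By $(*)$ the latter lie in $R_{S'}+\JJ$. As $h_{S'}\supsetneq h_S$, the induction hypothesis applies to them.
\end{proof}

Suppose now that all $h_i$ are hyperplanes. For $\alpha\in E^*_{Z_S}(X)$ write $\alpha e_S=\Theta(\alpha\otimes e_S)$. If $\alpha$ has smaller support, its extension to $Z_S$ is understood. A partition $S=S^+\sqcup S^-$ is an \emph{empty orthant} if no point of $V$ lies on the positive side of $h_i$ for all $i\in S^+$ and on the negative side for all $i\in S^-$. Let $Z_A^{\nbc}$ be the set of $x\in X$ such that $A$ is an nbc set of $I(x)$. It is a union of terms of \eqref{eq:partition}, so it is open and closed in $Z_A$.

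\begin{corollary}\label{cor:hyperplanes}
Let the arrangement be admissible, and let all $h_i$ be hyperplanes. Then $E^*(M)$ is the quotient of the ring
\[\bigoplus_{S\subseteq I}E^*_{Z_S}(X)\,e_S,\qquad \alpha e_S\cdot\beta e_T=(\alpha\beta)e_{S\cup T},\]
by the additive relations
\begin{equation}\label{eq:orthant}
\sum_{D\subseteq S^-}(-1)^{|D|}\alpha e_{S\setminus D}=0,
\end{equation}
one for each empty orthant $S=S^+\sqcup S^-$ and each $\alpha\in E^*_{Z_S}(X)$. Moreover
\begin{equation}\label{eq:nbc}
E^*(M)=\bigoplus_AE^*_{Z_A^{\nbc}}(X)\,e_A .
\end{equation}
\end{corollary}
\begin{proof}
The products $e_{S^+}\prod_{i\in S^-}(1-e_i)$ form a basis of the free abelian group on the monomials $e_A$, $A\subseteq S$. They map to the indicator functions of the orthants. So $H^0(M_S;\ZZ)$ is the quotient of this group by the elements $\sum_{D\subseteq S^-}(-1)^{|D|}e_{S\setminus D}$ of the empty orthants.

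Hence $\alpha\otimes e_A\mapsto(\ext\alpha)e_A$ is a well-defined map from $R_S$ to the quotient in the statement. The resulting map on $R$ kills $\JJ$. Modulo $\JJ$, the class $\alpha\otimes e_A\in R_S$ equals $(\ext\alpha)\otimes e_A\in R_A$. So $\alpha e_S\mapsto\alpha\otimes e_S$ is a well-defined inverse, and it is multiplicative. Finally, \eqref{eq:nbc} is Lemma \ref{lem:additive} for the splitting \eqref{eq:nbcsplit}.
\end{proof}

\begin{remark}
When $X$ is a point and all $Z_i=X$, this is the Varchenko--Gel'fand ring. Admissibility is preserved by pullback along any map to $X$, so the results apply to the coverings of $M$ induced from $X$. They also apply to Borel equivariant cohomology, for a group acting on $X$ and preserving each $Z_i$: replace $X$ by its Borel construction. The circle acting on $X=V\otimes\CC$ gives the situation studied in \cite{Mos17}.
\end{remark}

\section{Abelian arrangements}\label{sec:abelian}

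We use the notation of Example \ref{ex:abelian} and assume $d\geq1$. The case $G=\RR$ is Corollary \ref{cor:hyperplanes} with $X$ a point.

Let $u\in E^1_{\{0\}}(\RR)$ be the suspension of $1$. Let $\tau\in E^d_{\{0\}}(K)=E^d_{\{0\}}(\RR^d)$ be the external product of $d$ copies of $u$, and let $\xi\in E^1(S^1)$ be the image of $u$. For $\lambda\in\Lambda$ and $1\leq j\leq a$, let $\psi^j_\lambda\in E^1(X)$ be the pullback of $\xi$ by the $j$-th circle coordinate of $\lambda\colon X\to K$. Put
\[\psi_\lambda=\psi^1_\lambda\cdots\psi^a_\lambda\ \text{ if }b=1,\qquad\psi_\lambda=0\ \text{ if }b>1.\]
For every $c\in K$, the image of $(\lambda-c)^*\tau$ in $E^d(X)$ is $\psi_\lambda$.

Let $\lambda=(\lambda_1,\dots,\lambda_k)$ be a sequence in $\Lambda$, let $c\in K^k$, and let $W$ be a connected component of $\{\lambda=c\}\subseteq X$. The characters that are constant on $W$ form the saturation $\Lambda_W$ of the span of the $\lambda_s$. We denote by $\tau_{W,\lambda}\in E^{dk}_W(X)$ the component along $W$ of $\prod_s(\lambda_s-c_s)^*\tau$.

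\begin{lemma}\label{lem:torus}
The ring $E^*(X)$ is the graded commutative $E^*$-algebra generated by the $\psi^j_\lambda$, with relations
\begin{equation}\label{eq:hopf}
(\psi^j_\lambda)^2=0,\qquad\psi^j_{\lambda+\mu}=\psi^j_\lambda+\psi^j_\mu+\eta\,\psi^j_\lambda\psi^j_\mu .
\end{equation}
It is the exterior algebra on the $\psi^j_\lambda$ with $\lambda$ in any fixed basis of $\Lambda$. The restriction $E^*(X)\to E^*(W)$ is onto, and its kernel is generated by the $\psi^j_\lambda$ with $\lambda\in\Lambda_W$.
\end{lemma}
\begin{proof}
We have $\xi^2=0$ because $S^1$ is a suspension. The K\"unneth formula then gives the second claim. The third follows by extending a basis of $\Lambda_W$ to a basis of $\Lambda$.

The Hopf construction on the multiplication of $S^1$ is the Hopf map. So the multiplication pulls $\xi$ back to $\xi_1+\xi_2+\eta\xi_1\xi_2$, which proves \eqref{eq:hopf}. These relations imply $\psi^j_0=0$ and $\psi^j_{-\lambda}=-\psi^j_\lambda$. They therefore express all the generators in terms of those of a basis, and the first claim follows.
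\end{proof}

The second relation in \eqref{eq:hopf} is classical. It is the topological form of the twisted logarithm relation of Milnor--Witt $K$-theory \cite{Mor12}.

\begin{lemma}\label{lem:thom}
If the $\lambda_s$ are linearly dependent, then $\tau_{W,\lambda}=0$. If they are independent, then $z\mapsto\tau_{W,\lambda}z$ induces an isomorphism $E^*(W)\cong E_W^{*+dk}(X)$. Replacing $\lambda$ by another independent sequence for the same $W$ multiplies $\tau_{W,\lambda}$ by $\epsilon^d$, where $\epsilon$ is the sign of the determinant of the change of basis.
\end{lemma}
\begin{proof}
Let $l=\rk\Lambda_W$. A basis of $\Lambda$ extending one of $\Lambda_W$ identifies $(X,W)$ with $(K^l\times W,\{0\}\times W)$. By excision we may replace $K^l$ by a small neighbourhood of $0$. There $\lambda-c$ is the injective linear map $B\otimes\mathrm{id}\colon\RR^{ld}\to\RR^{kd}$, for an integer matrix $B$ of rank $l$. The induced map $S^{ld}\to S^{kd}$ is null-homotopic if $l<k$. It has degree $(\operatorname{sgn}\det B)^d$ if $l=k$. The claims follow from the suspension isomorphism.
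\end{proof}

An orientation of $\Lambda_W$ thus determines a class $\tau_W\in E^*_W(X)$, namely $\tau_{W,\lambda}$ for a positive basis $\lambda$.

Consider an abelian arrangement $H_i=\chi_i^{-1}(g_i)$. The positive side of $h_i$ is the one towards which $\chi_i$ increases. A set $A\subseteq I$ is \emph{independent} if the increasingly ordered sequence $\chi_A=(\chi_i)_{i\in A}$ is linearly independent. A set $S$ has \emph{nullity one} if $\chi_S$ satisfies a non-zero relation $\sum n_i\chi_i=0$, unique up to scalars. Its \emph{circuit} is then $C=C^+\sqcup C^-$, where $C^\pm=\{i:\pm n_i>0\}$.

\begin{definition}\label{def:omega}
For $A$ independent and $W$ a connected component of $Z_A$, set
\[\omega_{W,A}=\tau_{W,\chi_A}\,e_A\in E^{d|A|}(M).\]
Let $Y\subseteq W$ be a connected component of some $Z_S$, and orient $\Lambda_Y$. Choose $\lambda_1,\dots,\lambda_l\in\Lambda_Y$ lifting a basis of $\Lambda_Y/\Lambda_W$. Let $\epsilon=\pm1$ be the orientation of the sequence $(\chi_A,\lambda_1,\dots,\lambda_l)$, and set
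\[\theta_{Y,A}=\epsilon^d\,\omega_{W,A}\,\psi_{\lambda_1}\cdots\psi_{\lambda_l}.\]
\end{definition}

If $c_s$ is the value of $\lambda_s$ on $Y$, then $W\cap\{\lambda=c\}$ is connected and hence equal to $Y$. So $\tau_{W,\chi_A}\prod_s(\lambda_s-c_s)^*\tau=\epsilon^d\tau_Y$. Extending the support from $Y$ to $W$ gives
\begin{equation}\label{eq:theta}
\theta_{Y,A}=\tau_Y\,e_A\quad\text{in }E^*(M).
\end{equation}

\begin{theorem}\label{thm:main}
Let $M$ be the complement of an abelian arrangement in $\Hom(\Lambda,G)$, where $G=\RR^b\times(S^1)^a$ with $b\geq1$ and $d\geq1$. Let $E$ be any homotopy commutative ring spectrum. Then $E^*(M)$ is the graded commutative $E^*(X)$-algebra generated by the classes $\omega_{W,A}$, with $\omega_{X,\emptyset}=1$, subject to the following relations.
\begin{itemize}
\item The product $\omega_{W,A}\omega_{W',A'}$ is zero unless $A$ and $A'$ are disjoint with independent union. In that case
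\begin{equation}\label{eq:product}
\omega_{W,A}\,\omega_{W',A'}=(-1)^{d\ell}\sum_{Y\in\pi_0(W\cap W')}\omega_{Y,A\sqcup A'},
\end{equation}
where $\ell$ is the number of pairs $(i,i')\in A\times A'$ with $i>i'$.
\item For $\lambda\in\Lambda_W$ and $1\leq j\leq a$,
\begin{equation}\label{eq:restriction}
\omega_{W,A}\,\psi^j_\lambda=0 .
\end{equation}
\item For every central set $S$ of nullity one, with circuit $C^+\sqcup C^-$, and every connected component $Y$ of $Z_S$,
\begin{equation}\label{eq:circuit}
\sum_{\emptyset\neq D\subseteq C^-}(-1)^{|D|}\theta_{Y,S\setminus D}=\sum_{\emptyset\neq D\subseteq C^+}(-1)^{|D|}\theta_{Y,S\setminus D}.
\end{equation}
Any choices may be made in Definition \ref{def:omega}, with one orientation of $\Lambda_Y$ for all the terms.
\end{itemize}
Moreover $E^*(M)$ is the direct sum of the modules $\omega_{W,A}E^*(X)\cong E^*(W)$, over the pairs with $W\subseteq Z_A^{\nbc}$. In particular it is free over $E^*$.
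\end{theorem}
\begin{proof}
The last two claims follow from \eqref{eq:nbc} and Lemmas \ref{lem:torus} and \ref{lem:thom}.

We check the relations. By definition,
\[\tau_{W,\chi_A}\tau_{W',\chi_{A'}}=\sum_{Y\in\pi_0(W\cap W')}\tau_{Y,(\chi_A,\chi_{A'})},\]
so the product rule follows from Lemma \ref{lem:thom}. Relation \eqref{eq:restriction} follows from the two lemmas. For \eqref{eq:circuit}, let $t_i$ be the $\RR$-coordinate of $g_i$. Since $S$ is central, $\sum n_i(\chi_i-t_i)=0$ on $V$. So the partitions of $S$ with $S^-=C^-$ and with $S^-=C^+$ are both empty orthants. Subtract the two relations \eqref{eq:orthant} for $\alpha=\tau_Y$. The terms with $D=\emptyset$ cancel, and \eqref{eq:theta} gives \eqref{eq:circuit}.

Let $\mathcal U$ be the algebra with the stated presentation. By the product rule, the generators span $\mathcal U$ over $E^*(X)$. By \eqref{eq:restriction}, the submodule spanned by $\omega_{W,A}$ is a quotient of $E^*(W)$. It remains to show that the generators with $W\subseteq Z_A^{\nbc}$ suffice. Then $\mathcal U$ is a quotient of a module that maps isomorphically to $E^*(M)$, and so $\mathcal U\cong E^*(M)$.

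Suppose that $x\in W\setminus Z_A^{\nbc}$. There is $i\in I(x)$ with $h_{\{j\in A:\,j>i\}}\subseteq h_i$. Then $S=A\sqcup\{i\}$ is central of nullity one, and $i$ is the least element of its circuit. By admissibility $W\subseteq Z_i$, so $W$ is a component of $Z_S$. Consider \eqref{eq:circuit} for $S$ and $Y=W$. The term $D=\{i\}$ is $\pm\omega_{W,A}$. The other singletons give $\pm\omega_{W,A'}$, where $|A'|=|A|$ and $A'$ has a smaller sum of elements. The remaining terms are multiples of generators indexed by sets smaller than $A$. We conclude by induction on $(|A|,\sum_{j\in A}j)$, ordered lexicographically.
\end{proof}

Together with Lemma \ref{lem:torus}, this presents $E^*(M)$ over $E^*$. The coefficients of all the relations come from $\ZZ[\eta]/(2\eta)$.

\begin{example}
Let $b=1$, let $\chi_1,\chi_2$ be a basis of $\Lambda$, and let $\chi_3=2\chi_1+\chi_2$, with all $g_i=0$. We have $C^+=\{1,2\}$ and $C^-=\{3\}$. Write $\omega_3=\omega_{Z_3,\{3\}}$. For $Y=\{0\}$, relation \eqref{eq:circuit} reads
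\[\omega_{Y,12}-(-1)^d\omega_{Y,23}-\omega_{Y,13}+(-1)^d\omega_3\psi_{\chi_1}=0 .\]
In integral cohomology the last term equals $2^{-a}\omega_3\psi_{\chi_2}$. The form above is the one that remains meaningful when $E^*$ has $2$-torsion.
\end{example}

We turn to arrangements of cosets of arbitrary codimension. A \emph{layer} is a connected component $L=W\times h_S$ of a non-empty $H_S$. Put
\[I_L=\{i:L\subseteq H_i\},\qquad M_L=M_{I_L},\qquad \Lambda_L=\Lambda_W,\]
and orient each $\Lambda_L$. For $f\in E^*(M_L)$ let $[L,f]=\Theta(f\times\tau_W)$, a class of degree $|f|+d\rk\Lambda_L$. The following statement reduces the computation of $E^*(M)$ to that of the real arrangements $M_L$.

\begin{theorem}\label{thm:codim}
For an arrangement of cosets with $d\geq1$, the right $E^*(X)$-module $E^*(M)$ is generated by the symbols $[L,f]$, which are $E^*$-linear in $f$, with relations
\[[L,f]\,\psi^j_\lambda=0\quad(\lambda\in\Lambda_L),\qquad[L',\res f]=\epsilon^d[L,f]\,\psi_{\lambda_1}\cdots\psi_{\lambda_l}\quad(L'\subseteq L).\]
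Here the $\lambda_s$ lift a basis of $\Lambda_{L'}/\Lambda_L$, and $\epsilon$ is the orientation of a positive basis of $\Lambda_L$ followed by the $\lambda_s$.

The product $[L_1,f_1][L_2,f_2]$ is zero if $\Lambda_{L_1}\cap\Lambda_{L_2}\neq0$. Otherwise it equals
\[(-1)^{d|f_2|\rk\Lambda_{L_1}}\sum_{L\in\pi_0(L_1\cap L_2)}\epsilon_L^d\,[L,\res f_1\cdot\res f_2],\]
where $\epsilon_L$ compares the orientations of $\Lambda_{L_1}\oplus\Lambda_{L_2}$ and $\Lambda_L$.
\end{theorem}
\begin{proof}
The product formula follows from Lemma \ref{lem:thom} and Theorem \ref{thm:general}.

By Lemmas \ref{lem:torus} and \ref{lem:thom} and the K\"unneth formula, the symbols $[L,f]$ with the first relations present the module $E(W\times M_L)$. Let $L'=W'\times h_{S'}\subseteq L$. By the computation that proves \eqref{eq:theta}, the second relations identify $\res\alpha$ with $\ext\alpha$ for all $\alpha\in E(W'\times M_L)$. So they hold in $E^*(M)$.

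Each flat of $I_{L'}$ is $I_L$ for a layer $L\supseteq L'$. Hence, by \eqref{eq:splitting} and induction on $\rk\Lambda_{L'}$, the presented module is spanned by the groups $P_{I_L}(W)$. The set $Z_S^\circ$ is the disjoint union of the $W$ with $I_L=S$. So the sum of these groups maps isomorphically to $E^*(M)$, by Lemma \ref{lem:additive}.
\end{proof}

\section{Relation with \texorpdfstring{\cite{BPP}}{[BPP]}}\label{sec:hopf}

For $E=H\ZZ$, the class $\omega_{W,A}$ is Poincar\'e dual to the product of $W$ with the positive orthant of $A$. Up to sign it is the class of the same name in \cite{BPP}. Let $m(A)$ be the index of the span of $\chi_A$ in its saturation. In \eqref{eq:circuit} fix $i\in D$, and let $W$ be the component of $Z_{S\setminus D}$ containing $Y$. The characters indexed by $D\setminus i$ span a subgroup of index $m(S\setminus i)/m(S\setminus D)$ in $\Lambda_Y/\Lambda_W$. Since $\psi^j_\lambda$ is now additive in $\lambda$, for $b=1$ we get
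\[\theta_{Y,S\setminus D}=\pm\frac{m(S\setminus D)^a}{m(S\setminus i)^a}\,\omega_{W,S\setminus D}\prod_{k\in D\setminus i}\psi_{\chi_k}.\]
For $b>1$ only the terms with $|D|=1$ survive. So Theorem \ref{thm:main} specializes to \cite[Theorem 5.9]{BPP}, up to sign conventions.

We now ask whether, conversely, $E^*(M)$ is obtained from that theorem by extending scalars. Let $F^p$ be the skeletal filtration, which is natural and multiplicative. The classes $\omega_{W,A}$ and $\psi^j_\lambda$ come from stable cohomotopy, and the basis given by Theorem \ref{thm:main} is the same for all $E$. Hence the Atiyah--Hirzebruch spectral sequence of $M$ collapses, and $F^pE^*(M)$ is spanned by the basis elements of degree at least $p$. The associated graded algebra is $E^*\otimes H^*(M;\ZZ)$, which we filter by the submodules $E^*\otimes H^{\geq p}(M;\ZZ)$.

\begin{theorem}\label{thm:hopf}
Fix $E$ and $G=\RR^b\times(S^1)^a$ with $b\geq1$ and $d\geq1$. The following are equivalent:
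\begin{enumerate}
\item for every abelian arrangement in a power of $G$, the filtered $E^*$-algebras $E^*(M)$ and $E^*\otimes H^*(M;\ZZ)$ are isomorphic;
\item $a=0$, or $\eta=0$ in $E^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (2) holds, Lemma \ref{lem:torus} and Theorem \ref{thm:main} give the two algebras the same presentation and the same basis.

Conversely, assume (1) and $a\geq1$. Let $\chi_1,\chi_2,\chi_3$ be the coordinates of $G^3$. Consider the seven subvarieties
\[H_J=\chi_J^{-1}(g_J),\qquad\chi_J=\sum_{k\in J}\chi_k,\quad g_J=(0,\sqrt{|J|})\in K\times\RR,\]
for $\emptyset\neq J\subseteq\{1,2,3\}$. The planes $h_J$ touch the unit sphere of $V=\RR^3$ at distinct points $v_J$. So $v_J$ lies on no other plane, and $M$ contains the product of $X$ with the open unit ball. Let $\TT=(S^1)^3\subseteq X\times\{0\}\subseteq M$ be given by the first circle factor of $K$, and let $\TT_J=\TT\cap\ker\chi_J$. Write $\omega_J=\omega_{Z_J,\{J\}}$ and $\xi_J=\psi^1_{\chi_J}$.

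Let $\phi\colon E^*\otimes H^*(M;\ZZ)\to E^*(M)$ be a filtered isomorphism. After composing with the inverse of its associated graded, we may assume that it induces the identity on the associated graded. Let $w_J$ and $y_J$ be the images under $\phi$ of the integral classes $\omega_J$ and $\xi_J$. Then
\[w_J\equiv\omega_J\bmod F^{d+1},\qquad y_J\equiv\xi_J\bmod F^2,\qquad w_Jy_J=0,\qquad y_J=\sum_{k\in J}y_k .\]

We claim that $y_J$ vanishes on $\TT_J$. Choose $k\in J$, and let $\iota\colon G\to G^3$ be the inclusion of the $k$-th factor. Let $S^d$ be a small sphere around $0\in G$, and define
\[f\colon\TT_J\times S^d\to M,\qquad f(t,s)=t+(0,v_J)+\iota(s).\]
We have $\chi_Jf(t,s)=g_J+s$. Hence $f^*\xi_J=0$, and $f^*\omega_J=\sigma$ is the pullback of a generator of $\tilde E^d(S^d)$ over $E^*$. So $f^*y_J\in F^2$. The source of $f$ has dimension $d+2$, so $F^{d+3}=0$ on it, and
\[0=f^*(w_Jy_J)=\sigma\cdot f^*y_J .\]
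By the K\"unneth formula, $f^*y_J$ vanishes on each slice $\TT_J\times\{s\}$. Take for $s$ the point of $S^d$ on the negative $\RR$-axis. Then $f(\TT_J\times\{s\})$ lies over a point of the open unit ball, so $f(\,\cdot\,,s)$ is homotopic in $M$ to the inclusion of $\TT_J$. This proves the claim.

Now restrict all classes to $\TT$. By Lemma \ref{lem:torus}, $y_J$ is a multiple of $\xi_J$, so $\xi_Jy_J=0$. By \eqref{eq:hopf},
\[\xi_J=\sum_{\emptyset\neq D\subseteq J}\eta^{|D|-1}\prod_{l\in D}\xi_l .\]
In the alternating sum over $J$, only the pairs $(D,k)$ with $D\cup\{k\}=\{1,2,3\}$ survive:
\[0=\sum_J(-1)^{3-|J|}\xi_Jy_J=\eta(\xi_2\xi_3y_1+\xi_1\xi_3y_2+\xi_1\xi_2y_3)+\eta^2\xi_1\xi_2\xi_3(y_1+y_2+y_3).\]
Since $y_k\equiv\xi_k\bmod F^2$ and $F^4E^*(\TT)=0$, the right-hand side is $\eta\,\xi_1\xi_2\xi_3$. Therefore $\eta=0$.
\end{proof}

\begin{remark}
Condition (2) holds for complex $K$-theory, for complex cobordism, and whenever $2$ is invertible in $E^*$. For $a\geq1$ it fails for stable cohomotopy and for real $K$-theory.

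If $E$ is connective, the word ``filtered'' can be omitted from (1). Indeed, on both sides $F^p$ is then the $E^*$-span of the homogeneous elements of degree at least $p$. It can also be omitted for $E=KO$ and $G=\CC^*$. In that case the complement used in the proof has no integral cohomology above degree $3$, and the coefficients of $KO$ vanish in degrees $1$, $2$ and $3$. So $F^p$ is spanned by the homogeneous elements of degree between $p$ and $3$.
\end{remark}

\section{Configuration spaces}\label{sec:conf}

Let $N$ be a Hausdorff space. The ordered configuration space $\Conf_n(N\times\RR)$ is the complement of the arrangement in $N^n\times\RR^n$ given by
\[Z_{ij}=\{x_i=x_j\},\qquad h_{ij}=\{t_i=t_j\},\qquad 1\leq i<j\leq n .\]
We take $t_i<t_j$ as the positive side. For a graph $S$, the inclusion $h_S\subseteq h_{ij}$ means that $i$ and $j$ are connected in $S$, and then $Z_S\subseteq Z_{ij}$. So the arrangement is admissible, and Corollary \ref{cor:hyperplanes} describes the ring $E^*(\Conf_n(N\times\RR))$.

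Order the edges $ij$ first by $j$ and then by $i$. Call a graph $\Gamma$ \emph{increasing} if no two of its edges have the same larger endpoint. Each $I(x)$ is a disjoint union of complete graphs. In a cycle, the two edges at the largest vertex are the two largest edges. It follows that the nbc sets of $I(x)$ are its increasing subgraphs, and these are forests. So \eqref{eq:nbc} becomes
\begin{equation}\label{eq:forests}
E^*(\Conf_n(N\times\RR))=\bigoplus_{\Gamma\text{ increasing}}E^*_{Z_\Gamma}(N^n)\,e_\Gamma .
\end{equation}
For manifolds, this additive decomposition goes back to Cohen and Taylor \cite{CT78}; see \cite{Tay12} for the splitting into Thom spaces.

Suppose now that $N$ is a smooth $d$-manifold with an $E$-orientation. This is a Thom class $\tau\in E^d_\Delta(N^2)$ for the diagonal $\Delta$. Let $\tau_{ij}$ be its pullback by $(x_i,x_j)$, let $\delta_{ij}$ be the image of $\tau_{ij}$ in $E^d(N^n)$, and let $\omega_{ij}=\tau_{ij}e_{ij}$.

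\begin{theorem}\label{thm:conf}
The ring $E^*(\Conf_n(N\times\RR))$ is the graded commutative $E^*(N^n)$-algebra generated by the classes $\omega_{ij}$, $i<j$, of degree $d$, with relations
\begin{gather}
\omega_{ij}z=0\quad\text{for }z\in\ker\big(E^*(N^n)\to E^*(Z_{ij})\big),\label{eq:c1}\\
\omega_{ij}^2=\delta_{ij}\omega_{ij},\label{eq:c2}\\
\omega_{ij}\omega_{jk}-\omega_{ij}\omega_{ik}-\omega_{ik}\omega_{jk}+\delta_{ij}\omega_{ik}=0\quad\text{for }i<j<k.\label{eq:c3}
\end{gather}
\end{theorem}
\begin{proof}
For a forest $\Gamma$, the submanifolds $Z_{ij}$ with $ij\in\Gamma$ are transverse. So $\prod_{ij\in\Gamma}\tau_{ij}$ is a Thom class, and it identifies $E^*_{Z_\Gamma}(N^n)$ with $E^*(Z_\Gamma)$. This gives \eqref{eq:c1}. Relation \eqref{eq:c2} follows from \ref{S3}.

Near $Z_{ij}$, let $\gamma_t$ move from $x_j$ to $x_i$ along the short geodesic of a Riemannian metric. For every $t$, the preimage of $\Delta\times\Delta$ under $x\mapsto(x_i,x_j,\gamma_t,x_k)$ is $Z_{ij}\cap Z_{jk}$. By homotopy invariance and excision, $\tau_{ij}\tau_{jk}=\tau_{ij}\tau_{ik}$. Moving $x_j$ to $x_k$ near $Z_{jk}$ gives $\tau_{ij}\tau_{jk}=\tau_{ik}\tau_{jk}$ in the same way. Call this common class $\alpha$. The set $S=\{ij,jk,ik\}$ has the empty orthants $S^-=\{ik\}$ and $S^-=\{ij,jk\}$. The difference of the two relations \eqref{eq:orthant} for $\alpha$ is \eqref{eq:c3}.

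Consider now the algebra with this presentation. By \eqref{eq:c2} and \eqref{eq:c3}, a monomial with two factors having the same second index is a combination of monomials with a smaller sum of second indices. So the monomials $\omega_\Gamma$ with $\Gamma$ increasing span the algebra over $E^*(N^n)$.

Let $r_{ij}\colon N^n\to N^n$ replace $x_j$ by $x_i$. By \eqref{eq:c1}, $\omega_{ij}z=\omega_{ij}r_{ij}^*z$. Applying the maps $r_{ij}$, $ij\in\Gamma$, in increasing order of $j$ gives a retraction of $N^n$ onto $Z_\Gamma$. Hence $\omega_\Gamma z$ depends only on $z|_{Z_\Gamma}$. The algebra is therefore a quotient of $\bigoplus_\Gamma E^*(Z_\Gamma)$, which maps isomorphically to $E^*(\Conf_n(N\times\RR))$ by \eqref{eq:forests}.
\end{proof}

The terms containing $\delta_{ij}$ are those lost in the associated graded ring of \cite{CT78}. For $N=\RR^{b-1}\times(S^1)^a$ and $E=H\ZZ$ they are the correction terms of \cite[Section 7]{BPP}. A comparable perturbation of the product occurs, over $\RR$, in the models of \cite{CILW} for simply connected manifolds with simply connected boundary.

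If $N$ is closed and oriented, the integral class $\delta_{12}$ is determined by Poincar\'e duality. So the ring $H^*(\Conf_n(N\times\RR);\ZZ)$ depends only on the homotopy type of $N$.

\begin{thebibliography}{CDD+20}

\bibitem[ACC03]{ACC03} A. Adem, D.~C. Cohen, and F.~R. Cohen, \emph{On representations and $K$-theory of the braid groups}, Math. Ann. \textbf{326} (2003), 515--542.

\bibitem[BPP]{BPP} E. Bazzocchi, R. Pagaria, and M. Pismataro, \emph{Cohomology ring of non-compact abelian arrangements}, arXiv:2404.05588.

\bibitem[BR26]{BR26} C. Bibby and P. Ramsey, \emph{The Orlik--Solomon algebra of a locally geometric poset and cohomology of complex abelian arrangements}, arXiv:2608.23384.

\bibitem[Bri73]{Bri73} E. Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki 1971/72, Lecture Notes in Math., vol. 317, Springer, 1973, pp.~21--44.

\bibitem[CD17]{CD17} F. Callegaro and E. Delucchi, \emph{The integer cohomology algebra of toric arrangements}, Adv. Math. \textbf{313} (2017), 746--802.

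\bibitem[CDD+20]{CDDMP20} F. Callegaro, M. D'Adderio, E. Delucchi, L. Migliorini, and R. Pagaria, \emph{Orlik--Solomon type presentations for the cohomology algebra of toric arrangements}, Trans. Amer. Math. Soc. \textbf{373} (2020), 1909--1940.

\bibitem[CILW]{CILW} R. Campos, N. Idrissi, P. Lambrechts, and T. Willwacher, \emph{Configuration spaces of manifolds with boundary}, arXiv:1802.00716.

\bibitem[CLW20]{CLW20} J. Chen, Z. L\"u, and J. Wu, \emph{Cohomology ring of manifold arrangements}, arXiv:2002.02666.

\bibitem[CT78]{CT78} F.~R. Cohen and L.~R. Taylor, \emph{Computations of Gelfand--Fuks cohomology, the cohomology of function spaces, and the cohomology of configuration spaces}, Lecture Notes in Math., vol. 657, Springer, 1978, pp.~106--143.

\bibitem[DB23]{DB23} G. Dorpalen-Barry, \emph{The Varchenko--Gel'fand ring of a cone}, J. Algebra \textbf{617} (2023), 500--521.

\bibitem[DBPW22]{DBPW22} G. Dorpalen-Barry, N. Proudfoot, and J. Wang, \emph{Equivariant cohomology and conditional oriented matroids}, arXiv:2208.04855.

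\bibitem[DCP05]{DCP05} C. De Concini and C. Procesi, \emph{On the geometry of toric arrangements}, Transform. Groups \textbf{10} (2005), 387--422.

\bibitem[dLS01]{dLS01} M. de Longueville and C.~A. Schultz, \emph{The cohomology rings of complements of subspace arrangements}, Math. Ann. \textbf{319} (2001), 625--646.

\bibitem[GM88]{GM88} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem[LTY21]{LTY21} Y. Liu, T.~N. Tran, and M. Yoshinaga, \emph{$G$-Tutte polynomials and abelian Lie group arrangements}, Int. Math. Res. Not. IMRN (2021), no.~1, 152--190.

\bibitem[Mor12]{Mor12} F. Morel, \emph{$\mathbb A^1$-algebraic topology over a field}, Lecture Notes in Math., vol. 2052, Springer, 2012.

\bibitem[Mos17]{Mos17} D. Moseley, \emph{Equivariant cohomology and the Varchenko--Gelfand filtration}, J. Algebra \textbf{472} (2017), 95--114.

\bibitem[MP22]{MP22} L. Moci and R. Pagaria, \emph{On the cohomology of arrangements of subtori}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 1999--2029.

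\bibitem[OS80]{OS80} P. Orlik and L. Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. \textbf{56} (1980), 167--189.

\bibitem[Pen23]{Pen23} K. Peng, \emph{Milnor--Witt motivic cohomology of complements of hyperplane arrangements}, Algebr. Geom. Topol. \textbf{23} (2023).

\bibitem[Pro06]{Pro06} N. Proudfoot, \emph{Hyperplane arrangements and $K$-theory}, Topology Appl. \textbf{153} (2006); arXiv:math/0406373.

\bibitem[Seg68]{Seg68} G. Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 105--112.

\bibitem[Tay12]{Tay12} L.~R. Taylor, \emph{Fibrations, cofibrations and related results, II}, lecture slides, Tulane University, 2012.

\bibitem[VG87]{VG87} A.~N. Varchenko and I.~M. Gel'fand, \emph{Heaviside functions of a configuration of hyperplanes}, Funktsional. Anal. i Prilozhen. \textbf{21} (1987), no.~4, 1--18.

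\bibitem[Z\v Z93]{ZZ93} G.~M. Ziegler and R.~T. \v Zivaljevi\'c, \emph{Homotopy types of subspace arrangements via diagrams of spaces}, Math. Ann. \textbf{295} (1993), 527--548.

\end{thebibliography}
\end{document}
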